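\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Odd dimensional summands of tensor powers]
{Odd dimensional summands of tensor powers for finite $2$-groups}
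\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite $2$-group, and let $V$ be an odd dimensional
indecomposable representation of $G$ over an algebraically closed
field of characteristic $2$. Benson conjectured that $V^{\ot n}$ has
a unique odd dimensional indecomposable summand $V_n$, and that
$\dim V_n$ is a quasi-polynomial in $n$. We disprove the second
conjecture (Theorem \ref{main}) by constructing modules $V$ for which
$V_n$ is unique for every $n$, while
$\dim V_n\ge n^{(1/2-o(1))\log_2 n}$. Such modules exist whenever $G$
needs at least three generators, or has no cyclic normal subgroup of
index at most $64$. The simplest one is a $5$-dimensional
representation of $(\Z/2)^4$. It follows that the conjecture holds
for $(\Z/2)^r$ exactly when $r\le 2$. We also disprove the analogous
conjecture of Cao and Vashaw for the group schemes $\alpha(r,s)$.
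\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$, let
$G$ be a finite $2$-group and let $V$ be an indecomposable
$kG$-module. By a theorem of Benson and Carlson, the trivial module
is a direct summand of $V\ot V^*$ if and only if $\dim V$ is odd
\cite{bc}. Benson conjectured that in this case all the other
indecomposable summands of $V\ot V^*$ have even dimension, and in
fact dimension divisible by $4$ (\cite{b1}, Conjecture 1.1). This
would imply that every tensor power $V^{\ot n}$ has exactly one odd
dimensional indecomposable summand $V_n$.

A second conjecture of Benson concerns the size of this summand
(\cite{b2}, Section 1.4; see also the introduction of \cite{cv}). We
shall call it the {\em tensor powers conjecture}. It says that
$\dim V_n$ is a quasi-polynomial in $n$, i.e., that there are
polynomials $f_0,\dots,f_{m-1}$ with $\dim V_n=f_i(n)$ whenever
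$n\equiv i \pmod m$.

The model case is $V=\Omega k$, where $V_n=\Omega^nk$, and the
quasi-polynomial behavior for large $n$ comes from the finite
generation of $H^*(G,k)$. Little has been proved beyond such
homological examples (see \cite{ek}, Remark 5.8). Cao and Vashaw
\cite{cv} stated the same conjecture for the group schemes
$\alpha(r,s)$, which are infinitesimal analogs of
$\Z/2^r\times\Z/2^s$, and verified it for several monomial modules,
finding quasi-polynomials of degree $1$ and $2$. Further examples are
studied in \cite{vz}. The results of Coulembier, Etingof and Ostrik
\cite{ceo} apply to all modules, but they control the {\em number} of
odd dimensional summands of $V^{\ot n}$, and not their size.

We show here that the tensor powers conjecture is false, and that
$\dim V_n$ need not be bounded by any polynomial. Benson's conjecture
on $V\ot V^*$ is left open. Our examples satisfy its weak form (see
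Remark \ref{weak}).

We use a trace formula from Gelaki's paper \cite{g}, which extends the
converse theorems of Serre \cite{s}. To decide when the
semisimplicity of a Schur functor $\mathbb{S}_\lambda V$ implies that
of $V$, Gelaki computes the partial traces of permutations on
$V^{\ot n}$. This tells, in terms of $\dim V$ alone, which
idempotents of $k[S_n]$ have a nonzero partial trace. He then applies
these idempotents to the filtration of $V^{\ot n}$ defined by a
subobject, and recovers an extension class from the result. In
\cite{g} the characteristic is $0$ or larger than $n$. We apply the
trace formula in characteristic $2$, where the trace singles out one
idempotent. The image of this idempotent has to account for many
higher extension classes, and this forces it to be large.

Here is the plan of the paper. In Section 2 we specialize the trace
formula of \cite{g} to an odd dimensional vector space $U$. We find
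that in any decomposition of $U^{\ot n}$ by idempotents coming from
$k[S_n]$, exactly one piece has odd dimension (see Corollary
\ref{unique}).

In Section 3 we take $\dim U=3$, and prove that the dimension of this
piece is at least the number of partitions of $\lfloor n/2\rfloor$
into powers of $2$ (see Proposition \ref{lower}).

Section 4 contains the statement of the main result (Theorem
\ref{main}), and the tools needed to pass from $U$ to a module $V$
over a finite group. The difficulty is that $V^{\ot n}$ has many more
endomorphisms than those coming from $k[S_n]$, and these could cut
$V_n$ down. We map $\End_G(V^{\ot n})$ to $\End(U^{\ot n})$, and show
that the image comes from $k[S_n]$ as soon as it preserves the
filtrations defined by four suitable subspaces of $U$ (see
Proposition \ref{key}).

In Section 5 we construct the modules and prove Theorem \ref{main}.

Throughout, $k$ is algebraically closed of characteristic $2$, and
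representations are finite dimensional over $k$. An {\em odd summand}
of a module is an odd dimensional term in a decomposition into
indecomposables. Odd summands are counted with multiplicity.

\section{From traces of permutations to odd summands}

Let $U$ be a vector space of dimension $d$, and let $n\ge 1$. The
group $S_n$ acts on $U^{\ot n}$ by permuting the factors. We let
$$\cA_n\subseteq \End(U^{\ot n})$$
be the image of $k[S_n]$, and $\varepsilon:k[S_n]\to k$ the
augmentation. We write $Tr:\End(U^{\ot n})\to\End(U)$ for the partial
trace over the last $n-1$ factors, and $\tr$ for the full trace.

The following formula is proved in \cite{g} for objects of any
symmetric rigid tensor category. For vector spaces it can also be
checked directly on a basis.

\begin{proposition}\label{perm} (\cite{g}, Proposition 4.10)
If $\sigma\in S_n$ has $N(\sigma)$ cycles, then
$Tr(\sigma)=d^{N(\sigma)-1}id_U$.
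\end{proposition}

\begin{corollary}\label{unique}
Assume that $d$ is odd.

1) For any $a\in k[S_n]$ we have $Tr(a)=\varepsilon(a)id_U$ and
$\tr(a)=\varepsilon(a)$. In particular, $\tr:\cA_n\to k$ is an
algebra homomorphism.

2) If $a_1,\dots,a_l\in\cA_n$ are orthogonal idempotents with sum
$1$, then exactly one of them has odd rank.
\end{corollary}

\begin{proof}
1) This follows from Proposition \ref{perm}, since $d=1$ in $k$.

2) By 1), the scalars $\tr(a_j)$ are orthogonal idempotents of $k$
with sum $1$, so exactly one of them is nonzero. The trace of an
idempotent is its rank modulo $2$.
\end{proof}

\section{From odd summands to binary partitions}

For $N\ge 0$, let $b(N)$ be the number of partitions of $N$ into
parts $1,2,4,8,\dots$. Given $s\ge 1$, we get such a partition by
taking at most $N/(s2^i)$ parts equal to $2^i$ for each
$1\le i\le s$, and completing with parts equal to $1$. Hence
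\begin{equation}\label{bin}
b(N)\ge \prod_{i=1}^s\frac{N}{s2^i}=\frac{N^s}{s^s\,2^{s(s+1)/2}}.
\end{equation}
Thus $b(N)$ grows faster than any polynomial. The choice
$s=\lfloor\log_2N\rfloor$ gives $b(N)\ge N^{(1/2-o(1))\log_2N}$.

It is well known that partitions of this kind occur in the cohomology
of $SL_2$ and its Borel subgroup (see \cite{cpsk}, \cite{ehp}). We
recall the form of this fact that we need. Let $B\subset SL_2$ be the
algebraic group of upper triangular matrices, let $E$ be the standard
$2$-dimensional representation, and let $\chi$ be the $B$-stable line
in $E$. We have an exact sequence of $B$-modules
\begin{equation}\label{ses}
0\to\chi\to E\to\chi^{-1}\to 0.
\end{equation}
Cohomology and $\Ext$ for algebraic groups are taken in the category
of rational representations.

\begin{lemma}\label{borel}
1) $H^j(B,E^{\ot l}\ot\chi^{-i})=0$ for all $j>0$ and $l,i\ge 0$.

2) $\sum_{j\ge 0}\dim H^j(B,\chi^{2N})=b(N)$ for all $N\ge 0$.
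\end{lemma}

\begin{proof}
1) The character $\chi^{-i}$ defines the line bundle $\cO(i)$ on
$SL_2/B=\PP^1$. Its space of sections is the dual Weyl module
$Sym^iE$, and it has no higher cohomology. So by the tensor identity,
the group in question is $H^j(SL_2,E^{\ot l}\ot Sym^iE)$. A tensor
product of dual Weyl modules has a filtration by dual Weyl modules,
and dual Weyl modules have no higher cohomology (\cite{j}, II.4.21
and II.4.13).

2) The unipotent radical of $B$ is $\mathbb{G}_a$. In characteristic
$2$, the algebra $H^*(\mathbb{G}_a,k)$ is the polynomial algebra on
the classes $\lambda_0,\lambda_1,\ldots\in H^1(\mathbb{G}_a,k)$ of
the homomorphisms $t\mapsto t^{2^i}$ (\cite{cpsk}; \cite{j}, I.4.27).
The diagonal torus acts on $\lambda_i$ by $\chi^{-2\cdot 2^i}$. The
space $H^*(B,\chi^{2N})$ consists of the torus invariants in
$H^*(\mathbb{G}_a,k)\ot\chi^{2N}$. So it has a basis indexed by the
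monomials $\prod\lambda_i^{c_i}$ with $\sum c_i2^i=N$.
\end{proof}

\begin{proposition}\label{lower}
Let $\dim U=3$, and let $a\in\cA_n$ be an idempotent of odd rank.
Then $\rk a\ge b(\lfloor n/2\rfloor)$.
\end{proposition}

\begin{proof}
Let $C$ be the complex of $B$-modules $\chi\to E$ from (\ref{ses}),
with $\chi$ in homological degree $1$ and $E$ in degree $0$. Its
total space has dimension $3$, and we identify it with $U$. As there
are no signs in characteristic $2$, the action of $S_n$ on
$U^{\ot n}$ is an action on the complex of $B$-modules $C^{\ot n}$.

By the K\"unneth formula, the only homology of $C^{\ot n}$ is
$(\chi^{-1})^{\ot n}=\chi^{-n}$ in degree $0$, and $S_n$ acts on it
trivially. Choose a preimage $\tilde a\in k[S_n]$ of $a$. It acts on
the homology by $\varepsilon(\tilde a)$, which equals $\tr(a)=1$ by
Corollary \ref{unique}. Hence the direct summand $D:=aC^{\ot n}$ of
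$C^{\ot n}$ is a resolution
$$0\to D_n\to\cdots\to D_1\to D_0\to\chi^{-n}\to 0.$$
Here $D_i$ is a direct summand of a sum of copies of
$E^{\ot n-i}\ot\chi^i$.

Write $n=2N+\delta$ with $\delta\in\{0,1\}$. Since $E^*\cong E$,
Lemma \ref{borel}(1) gives
$$\Ext^j_B(E^{\ot n-i}\ot\chi^i,\chi^{-\delta})=
H^j(B,E^{\ot n-i}\ot\chi^{-i-\delta})=0,\qquad j>0.$$
So each $D_i$ is acyclic for $\Hom_B(-,\chi^{-\delta})$, and the
complex $\Hom_B(D,\chi^{-\delta})$ computes
$\Ext_B^*(\chi^{-n},\chi^{-\delta})=H^*(B,\chi^{2N})$. By Lemma
\ref{borel}(2),
$$b(N)\le\sum_i\dim\Hom_B(D_i,\chi^{-\delta})\le\sum_i\dim D_i
=\rk a.\qedhere$$
\end{proof}

\section{From $U^{\ot n}$ to $V^{\ot n}$ for finite $2$-groups}

From now on $U$ is a vector space of dimension $3$.

\subsection{The main result.}
Let us say that an odd dimensional module $V$ is {\em fast} if for
every $n\ge1$ the module $V^{\ot n}$ has exactly one odd summand
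$V_n$, and
$$\dim V_n\ge b(\lfloor n/2\rfloor).$$
By (\ref{bin}), an indecomposable fast module is a counterexample to
the tensor powers conjecture.

As in \cite{cv}, a representation of the group scheme $\alpha(r,s)$
is a module over the Hopf algebra $k[x,y]/(x^{2^r},y^{2^s})$, in
which $x$ and $y$ are primitive.

\begin{theorem}\label{main}
There exists an indecomposable fast $G$-module $V$ in each of the
following cases.

1) $G$ is a finite $2$-group which needs at least four generators.
Here one can take $\dim V=5$.

2) $G$ is a finite $2$-group which needs at least three generators.
Here one can take $\dim V=7$.

3) $G$ is a finite $2$-group with no cyclic normal subgroup of index
at most $64$.

4) $G=\alpha(r,s)$ with $r,s\ge 4$.
\end{theorem}

\begin{example}
1) For $G=(\Z/2)^4$, the module in part 1) is $kG/J^2$, where $J$ is
the augmentation ideal.

2) The tensor powers conjecture holds for $(\Z/2)^r$ if and only if
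$r\le 2$. Indeed, it fails for $r\ge3$ by part 2). For $r\le 1$ the
only odd dimensional indecomposable module is $k$. For $r=2$ the odd
dimensional indecomposable modules are the $\Omega^mk$, $m\in\Z$, of
dimension $2|m|+1$ (see e.g., \cite{b3}, Vol. I, Section 4.3), so
$\dim V_n=2|m|n+1$.

3) Part 3) covers many groups with two generators, for instance
$\Z/2^r\times\Z/2^s$ with $r,s\ge 7$. Its proof only uses a normal
series with four factors $(\Z/2)^2$ at the top, so it applies already
for $r,s\ge 4$.
\end{example}

\begin{remark}\label{weak}
1) If $V$ is fast then $k$ is the only odd summand of $V\ot V^*$.
Indeed, for any module $M$ the rank of the form $\tr(ff')$ on
$\End_G(M)$ is the sum of the squares of the multiplicities of the
odd summands of $M$. (The form vanishes on the radical, and on the
matrix algebra attached to an indecomposable summand $X$ it is
$\dim X$ times the usual trace form.) Transposition in the second
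factor is a linear isomorphism
$\End_G(V\ot V)\to\End_G(V\ot V^*)$ which preserves this form. So the
rank is $1$ on both sides.

2) By Theorem \ref{main}, a finite $2$-group satisfying the tensor
powers conjecture is generated by two elements and has a cyclic
normal subgroup of index at most $64$. We do not determine which of
these groups satisfy it.
\end{remark}

We prove Theorem \ref{main} in Section 5. In the next three
subsections we give a criterion for a module to be fast, and two ways
of checking it.

\subsection{The filtration on $U^{\ot n}$ defined by a subspace.}
For a subspace $W$ of a vector space $M$, let
$$F_W^i\subseteq M^{\ot n},\qquad 0\le i\le n,$$
be the span of the pure tensors having at least $i$ factors in $W$.
This is the filtration used in \cite{g}, Section 4.7. We say that an
endomorphism $f$ of $M^{\ot n}$ {\em respects} $W$ if
$f(F^i_W)\subseteq F^i_W$ for all $i$.

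By a {\em frame} in $U$ we mean either four $1$-dimensional subspaces
any three of which span $U$, or four $2$-dimensional subspaces any
three of which have zero intersection.

\begin{lemma}\label{frame}
If $f\in\End(U^{\ot n})$ respects the four members of a frame, then
$f\in\cA_n$.
\end{lemma}

\begin{proof}
Let $H$ be the group of all $h\in GL(U)$ such that $h^{\ot n}$
commutes with $f$. Over any infinite field, the commutant of $GL(U)$
in $\End(U^{\ot n})$ is $\cA_n$ \cite{dp}. So it suffices to show
that $H=GL(U)$.

Let $W_1,W_2,W_3$ be any three members of the frame. Choose a basis
$u_1,u_2,u_3$ of $U$ such that $W_j=ku_j$ if the members have
dimension $1$, and such that $W_j$ is spanned by the $u_i$ with
$i\ne j$ if they have dimension $2$. For $n_1+n_2+n_3=n$, consider
the weight space spanned by the basis tensors with exactly $n_j$
factors $u_j$ for each $j$. It equals $\bigcap_jF^{n_j}_{W_j}$ in the
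first case, and $\bigcap_jF^{n-n_j}_{W_j}$ in the second. So $f$
preserves all the weight spaces. Hence $H$ contains the maximal torus
of $GL(U)$ which stabilizes $W_1,W_2,W_3$.

It remains to see that the four tori obtained in this way generate
$GL(U)$. Passing to $U^*$ if necessary, we may assume that the frame
consists of the lines spanned by $u_1,u_2,u_3$ and $u_4=u_1+u_2+u_3$.
Let $c\in k\setminus\{0,1\}$. One of the tori contains the element
$h$ which fixes $u_2,u_4$ and multiplies $u_1$ by $c$. Then
$h\circ\mathrm{diag}(c^{-1},1,1)$ fixes $u_1,u_2$ and sends $u_3$ to
$u_3+(1-c)u_1$. Conjugating by diagonal matrices, and permuting the
indices $1,2,3$, we obtain all the elementary matrices. Together with
the diagonal matrices they generate $GL(U)$.
\end{proof}

\begin{proposition}\label{key}
Let $V$ be a $G$-module. Suppose that for every $n\ge 1$ there is a
homomorphism of unital algebras
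$$\theta:\End_G(V^{\ot n})\to\End(U^{\ot n})$$
with the following properties.

(a) For every idempotent $f$, we have $\rk\theta(f)\le\rk f$ and
$\rk\theta(f)\equiv\rk f\pmod 2$.

(b) There is a frame in $U$ whose members are respected by every
$\theta(f)$.

Then $V$ is fast, and its odd summand $V_1$ is an indecomposable fast
module.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_l$ be the projections onto the terms of a
decomposition of $V^{\ot n}$ into indecomposables. By (b) and Lemma
\ref{frame}, the $\theta(f_j)$ are orthogonal idempotents of $\cA_n$
with sum $1$. By Corollary \ref{unique} and (a), exactly one $f_j$
has odd rank. For this $j$, Proposition \ref{lower} gives
$$\dim V_n=\rk f_j\ge\rk\theta(f_j)\ge b(\lfloor n/2\rfloor).$$
So $V$ is fast. Finally, $V_1^{\ot n}$ is an odd dimensional direct
summand of $V^{\ot n}$, so $V_n$ is its only odd summand.
\end{proof}

\subsection{The sheaf $\cH(M)$.}
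Let $A=(\Z/2)^r$, with basis $g_1,\dots,g_r$. Then
$H^*(A,k)=k[x_1,\dots,x_r]$, where $x_1,\dots,x_r\in H^1(A,k)$ is the
dual basis. For an $A$-module $M$, the graded $H^*(A,k)$-module
$H^*(A,M)$ is finitely generated. We let $\cH(M)$ be the associated
coherent sheaf on $\PP^{r-1}$. This passage from modules to sheaves
is a standard one, in the spirit of \cite{bgg} and \cite{bp}.

The functor $\cH$ is $k$-linear, and $\cH(k)=\cO$. A short exact
sequence $0\to M'\to M\to M''\to 0$ yields a long exact sequence
\begin{equation}\label{les}
\cdots\to\cH(M'')(-1)\xrightarrow{\partial}\cH(M')\to\cH(M)\to
\cH(M'')\xrightarrow{\partial(1)}\cH(M')(1)\to\cdots.
\end{equation}

\begin{lemma}\label{sheaf}
Let $M,V$ be $A$-modules.

1) We have $\rk\cH(M)\le\dim M$ and $\rk\cH(M)\equiv\dim M\pmod 2$.

2) If $\cH(V)$ is locally free, then the cup product
$\cH(V)\ot\cH(M)\to\cH(V\ot M)$ is an isomorphism.
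\end{lemma}

\begin{proof}
Both claims are clear for $M=k$, which is the only simple module. We
argue by induction on $\dim M$. For 1), note that by (\ref{les}),
$$\rk\cH(M)=\rk\cH(M')+\rk\cH(M'')-2\rk\partial.$$
For 2), note that (\ref{les}) stays exact after tensoring with
$\cH(V)$. The cup product maps the resulting sequence to the long
exact sequence of $0\to V\ot M'\to V\ot M\to V\ot M''\to0$, and the
five lemma applies.
\end{proof}

Suppose now that $\cE:=\cH(V)$ is locally free of rank $3$. Fix a
closed point $P\in\PP^{r-1}$, and take $U$ to be the fiber of $\cE$
at $P$. Call a subspace $W\subseteq U$ {\em special} if there are a
projective line $\ell$ through $P$ and a decomposition
$$\cE|_\ell\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus 3-c}$$
such that $W$ is the fiber of $\cO(1)^{\oplus c}$ at $P$.

\begin{proposition}\label{bundle}
If $U$ has a frame consisting of special subspaces, then $V$ is fast.
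If moreover $\dim V<|A|$, then $V$ is indecomposable.
\end{proposition}

\begin{proof}
By Lemma \ref{sheaf}(2), $\cH(V^{\ot n})\cong\cE^{\ot n}$. Let
$\theta(f)$ be the fiber of $\cH(f)$ at $P$. We check the conditions
of Proposition \ref{key}.

Let $f$ be an idempotent with image $M$. Then $\cH(M)$ is a direct
summand of $\cE^{\ot n}$. So it is locally free, and its fiber at $P$
is the image of $\theta(f)$. Thus (a) follows from Lemma
\ref{sheaf}(1).

Let $W$ be special, with corresponding line $\ell$. The decomposition
of $\cE|_\ell$ induces a decomposition of $\cE^{\ot n}|_\ell$ into
line bundles, and $F^i_W$ is the fiber at $P$ of the sum of those of
degree at least $i$. This sum is preserved by every endomorphism of
$\cE^{\ot n}|_\ell$, because $\Hom(\cO(j),\cO(j'))=0$ for $j>j'$. So
every $\theta(f)$ respects $W$, which proves (b). Hence $V$ is fast.

For $n=1$, Lemma \ref{frame} says that $\theta$ takes scalar values.
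So in any decomposition $V=V'\oplus V''$ one of the terms, say $V''$,
has $\cH(V'')=0$. Then $H^j(A,V'')=0$ for large $j$, which for a
$2$-group means that $V''$ is free. If $\dim V<|A|$, this forces
$V''=0$.
\end{proof}

We shall apply this to modules of the following form. Let $X,Y$ be
vector spaces, and let $\varphi_1,\dots,\varphi_r:X\to Y$ be linear
maps. Let $A$ act on $V:=X\oplus Y$ by
$g_j(v,w)=(v,w+\varphi_jv)$. Then $V$ is an extension of the trivial
module $X$ by the trivial module $Y$, and the map $\partial$ in
(\ref{les}) is $\varphi:=\sum_jx_j\varphi_j$. If $\varphi$ is
injective at every point of $\PP^{r-1}$, it follows that
\begin{equation}\label{steiner}
\cH(V)=\coker\big(\varphi:X\ot\cO(-1)\to Y\ot\cO\big),
\end{equation}
and that this sheaf is locally free of rank $\dim Y-\dim X$.

\subsection{The functor $T_g$.}\label{tate}
Let $Q$ be a finite $2$-group, and let $g\in Q$ be a central
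involution. For a $Q$-module $M$, consider the Tate cohomology
$$T_g(M):=\ker(g-1)/\im(g-1),$$
which is again a $Q$-module. As a $\langle g\rangle$-module, $M$ is
the direct sum of a trivial module and a free module, and the trivial
part maps isomorphically onto $T_g(M)$. This gives the following well
known facts. First,
\begin{equation}\label{par}
\dim T_g(M)\le\dim M,\qquad \dim T_g(M)\equiv\dim M\pmod 2.
\end{equation}
Second, the natural map $T_g(M)\ot T_g(M')\to T_g(M\ot M')$ is an
isomorphism. Third, $T_g$ kills every map which, over
$\langle g\rangle$, factors through a free module.

\begin{lemma}\label{klein}
Let $K=(\Z/2)^2$, let $1\ne g\in K$, and let $L$ be a $K$-module
which is isomorphic to $\Omega^{-e}k$ up to free summands, where
$e>0$. If $i>j\ge 0$, then $T_g$ kills every $K$-linear map
$L^{\ot i}\to L^{\ot j}$.
\end{lemma}

\begin{proof}
In the stable module category we have $L^{\ot i}\cong\Omega^{-ei}k$.
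So such a map defines a Tate cohomology class $\xi\in\hat H^{-c}(K,k)$,
where $c=e(i-j)>0$. It suffices to show that $\xi$ restricts to zero
on $\langle g\rangle$.

Write $\hat H^{\ge 0}(K,k)=k[x_1,x_2]$, where $x_1$ has nonzero
restriction to $\langle g\rangle$. The classes $x_1^c\xi$ and
$x_2^c\xi$ have degree $0$, so they are scalars. The relation
$x_2^c(x_1^c\xi)=x_1^c(x_2^c\xi)$ then shows that both are zero.
Since the restriction of $x_1$ is invertible in
$\hat H^*(\langle g\rangle,k)$, the restriction of $\xi$ vanishes.
\end{proof}

\section{The proof of Theorem \ref{main}}

A finite $2$-group which needs at least $r$ generators has $(\Z/2)^r$
as a quotient, and inflation does not change the decomposition of a
module. So in the first two cases we may assume that $G=(\Z/2)^r$.

\subsection{The case of four generators.}
Let $r=4$, $X=k$ and $Y=k^4$, and let
$\varphi=(x_1,x_2,x_3,x_4)$. The module $V=X\oplus Y$ is $kG/J^2$,
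and has dimension $5$. By (\ref{steiner}), $\cE=\cH(V)$ is the
quotient of $k^4\ot\cO$ by the tautological line bundle $\cO(-1)$ on
$\PP^3$. Viewing $P$ as a $1$-dimensional subspace of $k^4$, we have
$U=k^4/P$.

A projective line $\ell$ through $P$ corresponds to a $2$-dimensional
subspace $\Lambda\supset P$. Choosing a complement $\Lambda'$ of
$\Lambda$, we get
$$\cE|_\ell=(\Lambda\ot\cO)/\cO(-1)\oplus(\Lambda'\ot\cO)\cong
\cO(1)\oplus\cO^{\oplus2}.$$
So $\Lambda/P$ is special. Thus every $1$-dimensional subspace of $U$
is special, and by Proposition \ref{bundle}, $V$ is fast and
indecomposable.

\subsection{The case of three generators.}
Let $r=3$, let $X$ have basis $v,w$, and let $Y$ have basis
$e_1,\dots,e_5$. Set
$$\varphi(v)=x_1e_1+x_2e_2+x_3e_4,\qquad
\varphi(w)=x_1e_2+x_2e_3+x_3e_5.$$
The module $V=X\oplus Y$ has dimension $7$. The vectors $\varphi(v)$
and $\varphi(w)$ are linearly independent at every point of $\PP^2$,
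so $\cE=\cH(V)$ is locally free of rank $3$. Take $P=(0:0:1)$. Then
$U=Y/\langle e_4,e_5\rangle$ has basis $e_1,e_2,e_3$.

For $c\in k$, let $\ell_c$ be the line through $P$ consisting of the
points $(y:cy:z)$. On this line,
$$\varphi(v)=y(e_1+ce_2)+ze_4,\qquad\varphi(w)=y(e_2+ce_3)+ze_5.$$
Hence the decomposition
$$Y=\langle e_1+ce_2,\,e_4\rangle\oplus
\langle e_2+ce_3,\,e_5\rangle\oplus\langle e_3\rangle$$
gives $\cE|_{\ell_c}\cong\cO(1)\oplus\cO(1)\oplus\cO$. So the
subspace
$$W_c:=\langle e_1+ce_2,\,e_2+ce_3\rangle\subset U$$
is special. It is the kernel of the linear form with coordinates
$(c^2,c,1)$. Any three of these forms are linearly independent, by
the Vandermonde determinant. Thus four distinct values of $c$ give a
frame. By Proposition \ref{bundle}, $V$ is fast, and it is
indecomposable since $7<8$.

\subsection{The case of no large cyclic normal subgroup.}\label{gen}
Assume that $G$ has no cyclic normal subgroup of index at most $64$.

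\textbf{\emph{Step 1. A normal series.}} We claim that there are
normal subgroups
$$G=N_0\supset N_1\supset N_2\supset N_3\supset N_4$$
of $G$ with $N_{m-1}/N_m\cong(\Z/2)^2$. Indeed, suppose that
$N_{m-1}$ has been found, where $m\le 4$. Its index is
$4^{m-1}\le 64$, so it is not cyclic. Hence its Frattini quotient is
an $\mathbb{F}_2G$-module of dimension at least $2$. As $G$ is a
$2$-group, this module has a submodule of codimension $2$, and we let
$N_m$ be its preimage.

Set $Q_m:=G/N_m$, and for $m\ge 1$ set $K_m:=N_{m-1}/N_m$. Being a
nontrivial normal subgroup of $Q_m$, the group $K_m$ contains a
central involution $g_m$ of $Q_m$.

\textbf{\emph{Step 2. The module.}} By the Evens--Venkov theorem,
$H^*(\langle g_m\rangle,k)$ is a finitely generated module over
$H^*(Q_m,k)$ (see e.g., \cite{b3}, Vol. II, Section 4.2). So some
class $\zeta_m\in H^{e_m}(Q_m,k)$ with $e_m>0$ has nonzero
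restriction to $\langle g_m\rangle$. Let $L_m$ be the $Q_m$-module
$\Omega^{-e_m}k$, and represent $\zeta_m$ by a map $k\to L_m$, i.e.,
by a fixed vector $z_m\in L_m$. Over $\langle g_m\rangle$, the module
$L_m$ is the sum of $k$ and a free module, and
$z_m\notin(g_m-1)L_m$ by the choice of $\zeta_m$. Therefore
\begin{equation}\label{split}
L_m=kz_m\oplus(\text{free})\quad
\text{as a $\langle g_m\rangle$-module.}
\end{equation}

Let $ku_1,\dots,ku_4$ be a frame in $U$. Let $M_0:=U$, with the
trivial action, and define inductively the $Q_m$-modules
$$M_m:=(M_{m-1}\oplus L_m)/k(u_m,z_m),\qquad 1\le m\le 4.$$
Since $z_m\ne0$, the natural map $\iota:M_{m-1}\to M_m$ is injective.
In this way $U$ is a trivial submodule of every $M_m$. We shall show
that $M_4$ satisfies the conditions of Proposition \ref{key}.

\textbf{\emph{Step 3. The homomorphisms $\theta_m$.}} Fix $m$, and
write $g:=g_m$. The group $K_m$ acts trivially on $M_{m-1}$. So for
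any linear complement $Z$ of $ku_m$ in $M_{m-1}$, we have
\begin{equation}\label{dec}
M_m=Z\oplus L_m\quad\text{as a $K_m$-module,}
\end{equation}
and $\iota(u_m)=z_m$. By (\ref{split}), $\iota(M_{m-1})=Z\oplus kz_m$
has a free complement over $\langle g\rangle$. Hence $\iota$ induces
an isomorphism of $G$-modules $M_{m-1}\cong T_g(M_m)$, and so also
$M_{m-1}^{\ot n}\cong T_g(M_m^{\ot n})$. The functor $T_g$ thus
defines an algebra homomorphism
$$\theta_m:\End_G(M_m^{\ot n})\to\End_G(M_{m-1}^{\ot n}).$$
It has the following two properties.

(i) {\em Every $\theta_m(f)$ respects $ku_m$.} Indeed, by (\ref{dec})
we have $M_m^{\ot n}=\bigoplus_iY_i$ as a $K_m$-module, where $Y_i$
is the sum of the tensor products with exactly $i$ factors $L_m$ and
$n-i$ factors $Z$. Each $Y_i$ is a sum of copies of $L_m^{\ot i}$,
and the restriction of $L_m$ to $K_m$ is $\Omega^{-e_m}k$ up to free
summands. By Lemma \ref{klein}, $T_g$ kills the components
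$Y_i\to Y_j$ of $f$ with $i>j$. So $\theta_m(f)$ preserves
$\bigoplus_{j\ge i}T_g(Y_j)$, which is $F^i_{ku_m}$.

(ii) {\em If $u\in U$ and $f$ respects $ku$, then so does
$\theta_m(f)$.} Indeed, let $\pi:M_m\to M_{m-1}$ be the projection
along the free complement above. Then
$\theta_m(f)=\pi^{\ot n}\circ f\circ\iota^{\ot n}$. Both $\iota$ and
$\pi$ send $u$ to $u$, so their tensor powers are compatible with the
filtrations defined by $ku$.

\textbf{\emph{Step 4. Conclusion.}} Consider
$$\theta:=\theta_1\circ\theta_2\circ\theta_3\circ\theta_4:
\End_G(M_4^{\ot n})\to\End(U^{\ot n}).$$
If $f$ is an idempotent, then the image of $\theta_m(f)$ is
$T_{g_m}(\im f)$. So condition (a) of Proposition \ref{key} follows
from (\ref{par}). By (i) and (ii), every $\theta(f)$ respects
$ku_1,\dots,ku_4$, which is condition (b). Hence the odd summand $V$
of $M_4$ is an indecomposable fast module.

\subsection{The case of $\alpha(r,s)$.}
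Let $r,s\ge4$. We run the argument of Subsection \ref{gen} with the
following substitutions. In place of $kQ_m$ we take the quotient Hopf
algebra
$$R_m:=k[x,y]/(x^{2^m},y^{2^m}),\qquad 0\le m\le 4.$$
For $m\ge1$, in place of $kK_m$ we take the Hopf subalgebra $R'_m$ of
$R_m$ generated by $x^{2^{m-1}}$ and $y^{2^{m-1}}$. In place of
$g_m-1$ we take the central primitive element $d_m:=x^{2^{m-1}}$,
whose square is zero.

The algebra $R_m$ is free over $R'_m$, and $R'_m$ acts trivially on
$R_{m-1}$-modules. The functor $\ker d_m/\im d_m$ has the three
properties listed in Subsection \ref{tate}, the second one by the
K\"unneth formula. The algebra $R'_m$ is isomorphic to the group
algebra of $(\Z/2)^2$, with $d_m$ corresponding to $g-1$. Moreover,
$(\Omega^{-e}k)^{\ot i}\cong\Omega^{-ei}k$ in the stable category of
any finite dimensional Hopf algebra. So Lemma \ref{klein} holds for
$R'_m$.

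For $\zeta_m$ we take the class in $\Ext^2_{R_m}(k,k)$ of the
sequence
$$0\to k\to k[x]/(x^{2^m})\xrightarrow{\;x\;}k[x]/(x^{2^m})\to k\to0,$$
on which $y$ acts by zero. The two middle terms are free over
$k[d_m]/(d_m^2)$, so $\zeta_m$ has nonzero restriction to this
subalgebra. These are all the facts used in Steps 2--4, which
therefore produce an indecomposable fast module for $\alpha(r,s)$.

Theorem \ref{main} is now proved. \qed

\end{document}
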